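\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rE}{{\rm E}}
\newcommand{\bP}{{\bar{\mathbb P}}}
\newcommand{\bE}{{\bar{\mathbb E}}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bu}{{\bar u}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\title[Ancestors of a stationary stable population]{A short proof of the
Galton-Watson description of the ancestors of a stationary stable
branching population}
\author{Claude}
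\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider a stationary continuous state branching population with a
sub-critical stable branching mechanism. Abraham, Delmas and He proved
that the number of ancestors of the extant population, read with a
suitable deterministic clock, is a Galton-Watson process with
immigration. We give a short proof of this theorem. It starts from the
branching property of L\'evy trees at a fixed level and rests on one
observation: in the new clock, the ratio of two solutions of
$y'=-\alpha y-\gamma y^b$ solves an autonomous equation, which is the
backward equation of the Galton-Watson process. The same argument covers
the critical case. Its two lemmas also yield the birth and death rates
for a general branching mechanism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}

A continuous state branching process (CB process) models the size of a
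large population. In the critical or sub-critical case its law is
specified by a branching mechanism
\begin{equation}\label{eq:psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2
+\int_{(0,+\infty)}\bigl(\expp{-\lambda z}-1+\lambda z\bigr)\,\pi(dz),
\end{equation}
with $\alpha,\beta\ge0$ and $\int(z\wedge z^2)\,\pi(dz)<+\infty$. We
always assume the Grey condition
$\int^{+\infty}d\lambda/\psi(\lambda)<+\infty$. The genealogy of the
population is then a compact L\'evy tree, see Duquesne and Le Gall
\cite{DLG02,DLG05}. Conditioning on non-extinction adds an immigration
with mechanism
\begin{equation}\label{eq:phi}
\phi(\lambda)=\psi'(\lambda)-\alpha
=2\beta\lambda+\int_{(0,+\infty)}\bigl(1-\expp{-\lambda z}\bigr)\,z\,\pi(dz).
\end{equation}
Chen and Delmas \cite{CD12} studied the stationary version of this model,
in which L\'evy trees are grafted on an immortal spine indexed by $\R$.
For $s>0$, let $M_{-s}$ be the number of ancestors at time $-s$, the spine
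excluded, of the population living at time $0$.
\medskip

Without immigration, the ancestors form the reduced tree of a L\'evy tree,
whose law is given by Theorem 2.7.1 in \cite{DLG02}; see also
\cite{FFK19} for an approach by stochastic differential equations. In the
critical stable case, a logarithmic clock turns the reduced tree into a
continuous-time Galton-Watson tree \cite{BBS07}. For the stationary model,
the rates of $M$ were obtained in \cite{BD16} for quadratic $\psi$, and by
Abraham, Delmas and He \cite{ADH21} for general $\psi$. The main theorem
of \cite{ADH21} states that, in the stable case, $M$ is a time-changed
Galton-Watson process with immigration.

The proof in \cite{ADH21}, which is the only one we know of, follows $M$
from one jump to the next. It takes the law of the first branching time
and of the offspring number from \cite{DLG02}, and the law of the first
jump and the stationary distribution from \cite{CD12}. It then puts
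branching and immigration in competition, shows that the time and the size
of the next jump are conditionally independent, computes the time-changed
holding times, and concludes by induction on the jumps.

\subsection{Main results}

We give a simpler proof of that theorem. Consider the stable mechanisms
\begin{equation}\label{eq:stable}
\psi(\lambda)=\alpha\lambda+\gamma\lambda^b,\qquad
\phi(\lambda)=b\gamma\lambda^{b-1},\qquad \gamma>0,\quad b\in(1,2].
\end{equation}
Define $c(t)$ by $\int_{c(t)}^{+\infty}d\lambda/\psi(\lambda)=t$ and, when
$\alpha>0$, set
\begin{equation}\label{eq:R}
R(t)=\log\Bigl(1+\frac{\gamma}{\alpha}\,c(t)^{b-1}\Bigr),\qquad t>0.
\end{equation}
Like $c$, the function $R$ is a decreasing bijection of $(0,+\infty)$. Put
$\tilde M_0=0$ and $\tilde M_\theta=M_{-R^{-1}(\theta)}$ for $\theta>0$.

\begin{theo}[{\cite[Theorem 1.2]{ADH21}}]\label{thm:main}
Let $\psi$ and $\phi$ be given by \eqref{eq:stable} with $\alpha>0$. Then
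$\tilde M$ has the law of a continuous-time Galton-Watson process with
immigration.
\end{theo}

All the parameters of this process are identified in Theorem
\ref{thm:gwi}. The proof has two steps. First, the transition generating
function of the ancestors in one tree is $1-w$, where $w$ is the ratio of
two solutions of $y'=-\psi(y)$. In the stable case $\alpha$ cancels in the
equation for $w$, and what is left is the backward equation of a
Galton-Watson process run with the clock $R$. Second, the same clock maps
the immigrations that have descendants at time $0$ to a homogeneous
Poisson process. The two steps together are the definition of a
Galton-Watson process with immigration. There is no analysis of successive
jumps and no induction. We use neither the law of the branching points of
the reduced tree nor the stationary distribution, and no differential
equation has to be solved.
\medskip

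The statements and the clock $R$ are due to \cite{ADH21}; our contribution
is only the shorter route. Its two lemmas are known, and we prove them in
full. Lemma \ref{lem:tree} is the elementary first part of Theorem 2.7.1
in \cite{DLG02}, and its proof follows the idea of Lemma 2.7.2 there.
Lemma \ref{lem:forest} is a standard Poisson computation, which is also
used in \cite{CD12,ADH21}. The substitution of $(1-x)\lambda$ for
$\lambda$, which turns the equation of a CB process into that of a
discrete branching process, is familiar from skeleton decompositions, see
\cite{DW07,KR12,FFK19,FH25}.

\subsection{Organisation of the paper}
Section \ref{sec:notations} lists the classical facts we use, and Section
\ref{sec:tree} defines the model. The proof of Theorem \ref{thm:main} is
contained in Section \ref{sec:proof}. The last two sections are
by-products which this proof does not need: we recover the birth and death
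rates for general $\psi$ in Section \ref{sec:rates}, and the critical
stable case in Section \ref{sec:critical}.

\section{Notations}\label{sec:notations}

\subsection{Continuous branching processes}
Let $\psi$ be given by \eqref{eq:psi}. For $\lambda\ge0$, we denote by
$t\mapsto u(\lambda,t)$ the non-negative solution of
\begin{equation}\label{eq:ode}
y'=-\psi(y)
\end{equation}
started from $u(\lambda,0)=\lambda$. The function $c$, defined by
$\int_{c(t)}^{+\infty}d\lambda/\psi(\lambda)=t$, also solves
\eqref{eq:ode} on $(0,+\infty)$, and it decreases from $+\infty$ to $0$.

\subsection{Galton-Watson processes with immigration}
Let $g$ be a probability generating function with $g'(1)<+\infty$. The
Galton-Watson process (GW process) with branching rate $1$ and offspring
generating function $g$ is the Markov chain $\chi$ with transitions
\begin{equation}\label{eq:gw}
\rE\bigl[x^{\chi_{\sigma+\theta}}\bigm|\chi_\sigma=n\bigr]=f_\theta(x)^n,
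\qquad x\in[0,1],
\end{equation}
where $f$ is the $[0,1]$-valued solution of the backward equation
\begin{equation}\label{eq:backward}
\partial_\theta f_\theta(x)=g\bigl(f_\theta(x)\bigr)-f_\theta(x),\qquad
f_0(x)=x,
\end{equation}
see Chapter III of \cite{AN72}. Note that $g$ is Lipschitz on $[0,1]$.

Let $\rho>0$ and let $q=(q_k,k\ge1)$ be a probability distribution. Take a
Poisson point measure $\sum_i\delta_{(\theta_i,k_i)}$ on
$(0,+\infty)\times\{1,2,\dots\}$ with intensity $\rho\,d\theta\,q(dk)$
and, independently, independent copies $\chi^{i,j}$ of $\chi$ started from
$1$. Then
\begin{equation}\label{eq:gwi}
X_\theta=\sum_{i:\,\theta_i\le\theta}\ \sum_{j=1}^{k_i}
\chi^{i,j}_{\theta-\theta_i},\qquad\theta\ge0,
\end{equation}
is the GW process with immigration (GWI process) started from $0$, with
immigration rate $\rho$ and number of immigrants distributed as $q$.

\subsection{Real trees and L\'evy trees}
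Let $\bt$ be a compact rooted real tree. The level of a vertex is its
distance to the root, $H(\bt)$ is the largest level, and $\Tr_a(\bt)$ is
the set of vertices of level at most $a$. The \emph{subtrees above level
$a$} are the closures of the connected components of
$\bt\setminus\Tr_a(\bt)$. Each is rooted at its unique vertex of level
$a$.

Let $\N$ be the excursion measure of the $\psi$-L\'evy tree $\ct$. For
$a>0$, the local time $\ell^a$ is a finite measure on the vertices of
level $a$, which vanishes $\N$-a.e.\ on $\{H\le a\}$. We write $Z_a$ for
its mass. We only use the following two basic properties, see
\cite{DLG05}.
\begin{itemize}
\item[(L1)] \textbf{Link with CB processes.} For $a>0$ and $\lambda\ge0$,
we have $\N[H>a]=c(a)$ and $\N[1-\expp{-\lambda Z_a}]=u(\lambda,a)$.
\item[(L2)] \textbf{Branching property.} Let $a>0$. Under
$\N[\,\cdot\,|\,H>a]$ and given $\Tr_a(\ct)$, the pairs (root, subtree)
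above level $a$ are the atoms of a Poisson point measure with intensity
$\ell^a\otimes\N$.
\end{itemize}
As $c$ is continuous, we also have $\N[H\ge t]=c(t)$. We set
$\N_{(t)}=\N[\,\cdot\,|\,H\ge t]$.

\section{The stationary L\'evy tree}\label{sec:tree}

\subsection{Random forests}
A forest is an at most countable family of trees. For $z>0$, let $\P_z$ be
the law of the forest made of the atoms of a Poisson point measure with
intensity $z\N$. Viewing a single tree as a forest, we associate with the
immigration mechanism \eqref{eq:phi} the measure\footnote{The factors $2$
and $z$ are missing from the intensity displayed in Section 3.1 of the
arXiv version of \cite{ADH21}. They are needed for the immigration
mechanism to be $\phi$, as it is in the statements and proofs of that
paper.}
\[
\Q=2\beta\,\N+\int_{(0,+\infty)}z\,\pi(dz)\,\P_z .
\]
Under $\bP$, let $(t_i,\cf_i)_{i\in I}$ be the atoms of a Poisson point
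measure with intensity $dt\,\Q(d\bff)$, $t\in\R$. The stationary L\'evy
tree is obtained from the spine $\R$ by grafting all the trees of $\cf_i$
at the point $-t_i$, for each $i$. A vertex of level $a$ in such a tree
lives at time $a-t_i$.

\subsection{The ancestral process}
For a tree $\bt$ and $0<s<t$, we set
\[
N^t_s(\bt)=\text{number of subtrees of $\bt$ above level $t-s$ with
height at least $s$},
\]
and $N^t_t(\bt)=\ind_{\{H(\bt)\ge t\}}$. These numbers are finite by
compactness, and they vanish if $H(\bt)<t$. When $\bt$ is grafted at time
$-t$, $N^t_s(\bt)$ counts its lineages at time $-s$ that reach time $0$.
The ancestral process is thus
\begin{equation}\label{eq:M}
M_{-s}=\sum_{i:\,t_i\ge s}\ \sum_{\ct\in\cf_i}N^{t_i}_s(\ct),\qquad s>0.
\end{equation}

\begin{rem}
One can instead count, as in \cite{ADH21}, the number $M^0_{-s}$ of
vertices off the spine at time $-s$ with a descendant at time $0$. For
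$r>s$ we have $M_{-r}\le M^0_{-s}\le M_{-s}$, since each subtree counted
by $M_{-r}$ contains such a vertex, and each such vertex is the root of a
subtree counted by $M_{-s}$. So both processes are non-decreasing in time,
and they agree outside the jump times of $M$. We shall determine the
finite-dimensional distributions of $M$, and they show that a fixed time
is a.s.\ not a jump time. All our statements therefore hold equally for
$M$, for $M^0$ and for their common c\`adl\`ag version.
\end{rem}

\section{The ancestral process in the sub-critical stable case}

\subsection{Distribution of the time-changed ancestral process}
For $x\in[0,1]$, set
\[
g_B(x)=\frac{bx-1+(1-x)^b}{b-1}\qquad\text{and}\qquad
g_I(x)=1-(1-x)^{b-1}=\sum_{k\ge1}q_kx^k .
\]
By the binomial series, both are probability generating functions.
Moreover $g_B'(1)=b/(b-1)$ is finite. Here is the precise form of Theorem
\ref{thm:main}.

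\begin{theo}[{\cite[Theorem 4.1]{ADH21}}]\label{thm:gwi}
Let $\psi$ and $\phi$ be given by \eqref{eq:stable} with $\alpha>0$. Under
$\bP$, the process $\tilde M$ is a GWI process with:
\begin{itemize}
\item[(i)] initial value $0$;
\item[(ii)] branching rate $1$ and offspring generating function $g_B$;
\item[(iii)] immigration rate $b/(b-1)$ and generating function $g_I$ for
the number of immigrants.
\end{itemize}
\end{theo}

\subsection{Proof of Theorem \ref{thm:gwi}}\label{sec:proof}
We begin with one lemma on a single tree and one on a single forest. Both
hold for a general $\psi$. For $0<s\le r$ and $x\in[0,1]$, set
\begin{equation}\label{eq:F}
F_{r,s}(x)=1-\frac{u\bigl((1-x)c(s),\,r-s\bigr)}{c(r)}\cdot
\end{equation}

\begin{lem}\label{lem:tree}
For $0<s<r\le t$ and $x\in[0,1]$, we have
\[
\N_{(t)}\Bigl[x^{N^t_s}\Bigm|N^t_{r'},\ r\le r'\le t\Bigr]
=F_{r,s}(x)^{N^t_r}.
\]
\end{lem}

\begin{proof}
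Suppose first that $t=r$. By (L2), on $\{H>r-s\}$ and given
$\Tr_{r-s}(\ct)$, the variable $N^r_s$ is Poisson with mean $c(s)Z_{r-s}$.
As it vanishes on $\{H<r\}$, (L1) gives
\[
c(r)\,\N_{(r)}\bigl[1-x^{N^r_s}\bigr]=\N\bigl[1-x^{N^r_s}\bigr]
=\N\bigl[1-\expp{-(1-x)c(s)Z_{r-s}}\bigr]=u\bigl((1-x)c(s),r-s\bigr).
\]
So $N^r_s$ has generating function $F_{r,s}$ under $\N_{(r)}$.

Suppose now that $a=t-r>0$. Call a subtree above level $a$ \emph{tall} if
its height is at least $r$. There are $N^t_r$ tall subtrees, and $N^t_s$
is the sum of $N^r_s$ over them. Let $\cg$ be generated by $\Tr_a(\ct)$
and the roots of the tall subtrees, counted with multiplicity. In (L2),
the intensity restricted to tall subtrees is the product
$c(r)\ell^a\otimes\N_{(r)}$. Hence, under $\N[\,\cdot\,|\,H>a]$ and given
$\cg$, the tall subtrees are independent with law $\N_{(r)}$. This remains
true under $\N_{(t)}$, because $\{H\ge t\}=\{N^t_r\ge1\}\in\cg$. By the
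first case, $\N_{(t)}[x^{N^t_s}\,|\,\cg]=F_{r,s}(x)^{N^t_r}$. Finally,
$N^t_{r'}$ is $\cg$-measurable for $r\le r'\le t$, since a subtree rooted
below level $a$ reaches level $t$ exactly when it contains the root of a
tall subtree.
\end{proof}

For a forest $\bff$, let $K_t(\bff)$ be the number of its trees with
height at least $t$.

\begin{lem}\label{lem:forest}
For $t>0$ and $x\in[0,1]$, we have
$\Q[1-x^{K_t}]=\phi\bigl((1-x)c(t)\bigr)$. Under $\Q$ and given
$K_t=k\ge1$, the $k$ trees with height at least $t$, listed in random
order, are independent with law $\N_{(t)}$.
\end{lem}

\begin{proof}
Under $\P_z$, these trees are independent with law $\N_{(t)}$ given their
number, which is Poisson with mean $zc(t)$. Under $\N$, there is one such
tree, with law $\N_{(t)}$, on a set of measure $c(t)$, and none elsewhere.
This gives the second claim, and also
\[
\Q[1-x^{K_t}]=2\beta(1-x)c(t)
+\int_{(0,+\infty)}\bigl(1-\expp{-z(1-x)c(t)}\bigr)\,z\,\pi(dz)
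=\phi\bigl((1-x)c(t)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwi}]
Since $c'=-c\,(\alpha+\gamma c^{b-1})$, the definition \eqref{eq:R} gives
\begin{equation}\label{eq:R'}
R'=-(b-1)\gamma\,c^{b-1}.
\end{equation}

\medskip\noindent\textit{Step 1: Branching.}
Fix $s>0$ and $x\in[0,1]$. For $r\ge s$, write $F(r)=F_{r,s}(x)\in[0,1]$
and $w=1-F$. By \eqref{eq:F}, $w=v/c$, where both $v$ and $c$ solve
$y'=-\alpha y-\gamma y^b$. Therefore
\[
w'=\frac{v'}{c}-w\,\frac{c'}{c}
=-\alpha w-\gamma c^{b-1}w^b+w\,(\alpha+\gamma c^{b-1})
=\gamma c^{b-1}(w-w^b).
\]
Since $g_B(F)-F=(w^b-w)/(b-1)$, this reads, by \eqref{eq:R'},
\[
F'=-R'\,\bigl(g_B(F)-F\bigr),\qquad F(s)=x.
\]
Let $f$ solve \eqref{eq:backward} with $g=g_B$. The function
$r\mapsto f_{R(s)-R(r)}(x)$ solves the same Cauchy problem as $F$, and
$g_B$ is Lipschitz. Hence
\[
F_{r,s}=f_{R(s)-R(r)}.
\]
Comparing Lemma \ref{lem:tree} with \eqref{eq:gw}, we see that, for every
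$t>0$, the process
\begin{equation}\label{eq:chi}
\sigma\longmapsto N^t_{R^{-1}(R(t)+\sigma)},\qquad\sigma\ge0,
\end{equation}
is under $\N_{(t)}$ a GW process started from $1$, with branching rate $1$
and offspring generating function $g_B$. In particular its law does not
depend on $t$.

\medskip\noindent\textit{Step 2: Immigration.}
By Lemma \ref{lem:forest} and \eqref{eq:R'},
\[
\Q[1-x^{K_t}]=b\gamma\,c(t)^{b-1}(1-x)^{b-1}
=\frac{b}{b-1}\,|R'(t)|\,\bigl(1-g_I(x)\bigr),
\]
that is, $\Q[K_t=k]=\frac{b}{b-1}|R'(t)|\,q_k$ for $k\ge1$. Keep only the
atoms $(t_i,\cf_i)$ such that $t_i>0$ and $k_i:=K_{t_i}(\cf_i)\ge1$, as
the others do not contribute to \eqref{eq:M}. Set $\theta_i=R(t_i)$. By
the change of variable $\theta=R(t)$, the points $(\theta_i,k_i)$ form a
Poisson point measure on $(0,+\infty)\times\{1,2,\dots\}$ with intensity
$\frac{b}{b-1}\,d\theta\,q(dk)$.

Let $\ct_{i,j}$, $1\le j\le k_i$, be the trees of $\cf_i$ with height at
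least $t_i$, and let $\chi^{i,j}$ be the process \eqref{eq:chi} built from
$\ct_{i,j}$ with $t=t_i$. Given the points $(\theta_i,k_i)$, the trees
$\ct_{i,j}$ are independent with respective laws $\N_{(t_i)}$, by Lemma
\ref{lem:forest}. So, by Step 1, the $\chi^{i,j}$ are independent copies
of the GW process, and are independent of these points. Now \eqref{eq:M}
with $s=R^{-1}(\theta)$ reads
\[
\tilde M_\theta=\sum_{i:\,\theta_i\le\theta}\ \sum_{j=1}^{k_i}
\chi^{i,j}_{\theta-\theta_i},
\]
which is the definition \eqref{eq:gwi} of the announced GWI process.
\end{proof}

\begin{rem}
The proof identifies more than the total number of ancestors. The $i$-th
immigrant family of the GWI process is, path by path, the time-changed
ancestral process of the forest $\cf_i$.
\end{rem}

\section{Birth and death rates of the ancestral process}\label{sec:rates}

In this section $\psi$ is a general mechanism \eqref{eq:psi} such that
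$\alpha>0$ and
$\int_{0+}\bigl(\frac1{\alpha\lambda}-\frac1{\psi(\lambda)}\bigr)d\lambda<+\infty$.
The identity
\[
\frac{\phi(\lambda)}{\psi(\lambda)}
=\frac{d}{d\lambda}\log\frac{\psi(\lambda)}{\lambda}
+\alpha\Bigl(\frac1{\alpha\lambda}-\frac1{\psi(\lambda)}\Bigr)
\]
shows that $\phi/\psi$ is integrable at $0$ and, with the Grey condition,
that it is not integrable at $+\infty$. The Laplace transform of the
stationary population size is
\[
\bu(\lambda)=\exp\Bigl(-\int_0^{+\infty}\phi\bigl(u(\lambda,a)\bigr)\,da\Bigr)
=\exp\Bigl(-\int_0^\lambda\frac{\phi(y)}{\psi(y)}\,dy\Bigr),
\]
so that $\bu(0+)=1$ and $\bu(+\infty)=0$.

\begin{prop}[{\cite[Theorem 1.1]{ADH21}}]
Forward in time, $M$ is an inhomogeneous pure birth Markov process started
from $0$ at time $-\infty$. Its rate from $n$ to $m>n$ at time $-t$ is
\[
q^{\rm b}_{n,m}(-t)=\frac{m+1}{(m-n+1)!}\,c(t)^{m-n}\,
\bigl|\psi^{(m-n+1)}(c(t))\bigr|.
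\]
The reversed process $(M_{-t},t>0)$ is an inhomogeneous pure death Markov
process started from $+\infty$. Its rate from $n$ to $m<n$ at time $t$ is
\[
q^{\rm d}_{n,m}(t)=\binom{n+1}{m}\,
\frac{\bigl|\bu^{(m)}(c(t))\bigr|}{\bigl|\bu^{(n)}(c(t))\bigr|}\,
\bigl|\psi^{(n-m+1)}(c(t))\bigr|.
\]
\end{prop}

\begin{proof}
Let $0<s<r\le+\infty$. By Lemmas \ref{lem:tree} and \ref{lem:forest} and
the exponential formula, the contribution to $M_{-s}$ of the forests with
$s\le t_i<r$ has generating function
\[
G_{r,s}(x)=\exp\Bigl(-\int_s^r\Q\bigl[1-F_{a,s}(x)^{K_a}\bigr]\,da\Bigr)
=\exp\Bigl(-\int_0^{r-s}\phi\bigl(u((1-x)c(s),a)\bigr)\,da\Bigr).
\]
Taking $r=+\infty$ gives $\bE[x^{M_{-s}}]=\bu((1-x)c(s))$. Hence the
monotone process $M$ is finite, has no fixed jump time, and goes from $0$
at time $-\infty$ to $+\infty$ at time $0$. Moreover
\begin{equation}\label{eq:marginal}
\bP(M_{-t}=n)=\frac{c(t)^n}{n!}\,\bigl|\bu^{(n)}(c(t))\bigr|.
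\end{equation}
For finite $r$, the forests above are independent of those with
$t_i\ge r$. Given their grafting times, the trees of the latter that reach
time $0$ are independent, and Lemma \ref{lem:tree} applies to each. Thus
\[
\bE\bigl[x^{M_{-s}}\bigm|M_{-r'},\ r'\ge r\bigr]
=F_{r,s}(x)^{M_{-r}}\,G_{r,s}(x),
\]
and $M$ is Markov.

The function $F_{r,s}(x)^nG_{r,s}(x)$ is smooth on
$\{0<s\le r,\ 0\le x<1\}$ and equals $x^n$ when $r=s$. So, for $m>n$ and
as $r,s\to t$, the ratio $\bP(M_{-s}=m\,|\,M_{-r}=n)/(r-s)$ converges to
the coefficient of $x^m$ in
\[
\partial_r\bigl(F_{r,s}(x)^nG_{r,s}(x)\bigr)\Big|_{r=s=t}
=n\,x^{n-1}\,\frac{\psi((1-x)c)-(1-x)\psi(c)}{c}-x^n\phi\bigl((1-x)c\bigr),
\]
where $c=c(t)$. With $k=m-n\ge1$, Taylor's formula shows that this
coefficient is
\[
(-1)^{k+1}c^k\,\psi^{(k+1)}(c)\Bigl(\frac{n}{(k+1)!}+\frac1{k!}\Bigr).
\]
This is $q^{\rm b}_{n,m}(-t)$, as $(-1)^j\psi^{(j)}\ge0$ for $j\ge2$.

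Time reversal preserves the Markov property. By Bayes' formula, the
reversed rate from $n$ to $m<n$ is
$q^{\rm b}_{m,n}(-t)\,\bP(M_{-t}=m)/\bP(M_{-t}=n)$, which equals
$q^{\rm d}_{n,m}(t)$ by \eqref{eq:marginal}.
\end{proof}

\section{Critical stable case}\label{sec:critical}

Take $\alpha=0$ in \eqref{eq:stable}. Fix $T>0$, and define $M^{(T)}$ by
\eqref{eq:M} with the sum restricted to $t_i<T$.

\begin{theo}[{\cite[Theorem 6.1]{ADH21}}]
Under $\bP$, the process
$\bigl(M^{(T)}_{-T\expp{-\theta}},\ \theta\ge0\bigr)$ is the GWI process
of Theorem \ref{thm:gwi}.
\end{theo}

\begin{proof}
Here $(b-1)\gamma\,c(t)^{b-1}=1/t$. So $R(t)=\log(T/t)$ satisfies
\eqref{eq:R'}, and it maps the range $(0,T)$ of the relevant $t_i$ onto
$(0,+\infty)$. The proof of Theorem \ref{thm:gwi} uses no other property
of $R$, and does not use $\alpha>0$ otherwise. It therefore applies
unchanged.
\end{proof}

\end{document}
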